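# Bipartite 3-Regular Counting Problems on Surfaces: Undecidability and the Failure of Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\mathrm{Holant}(f\mid{=_3})$ on graphs of bounded genus, where $f$ is a single integer-valued symmetric ternary function on a finite domain. On general graphs these problems have a decidable dichotomy. We prove that this fails on every orientable surface. For each genus $g\ge1$, every function in #P is polynomial-time Turing equivalent to one of these problems. Thus a dichotomy holds in genus $g$ if and only if FP = #P. In the plane, tractability is undecidable unless FP = #P, even among functions that are #P-hard on general graphs. Planar tractability is also undecidable for sets of symmetric signatures on one fixed domain. The signatures see no cyclic order of their edges, and all the structure we need is forced by Euler's formula.

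## 1 Introduction

A Holant problem places variables on the edges of a graph and constraint functions on its vertices, and asks for the resulting sum of products. The classifications of these problems usually have three parts:

1. problems in FP on all graphs;
2. problems in FP on planar graphs but #P-hard in general;
3. problems that are #P-hard even on planar graphs.

For Boolean counting CSP, the second part consists of holographic reductions to the FKT algorithm [8, 4]. For symmetric Boolean Holant problems there are further planar algorithms [5]. In each case an explicit criterion tells the three parts apart.

Cai, Fan and Liu [3] considered a particularly small format. Let $D$ be a finite domain, let $f:D^3\to\mathbb Z$ be symmetric, and let $(=_3)$ be ternary equality on $D$.

**Problem:** $\mathrm{Holant}_g(f\mid{=_3})$.

**Input:** A nonempty 3-regular bipartite multigraph $G=(U,V,E)$ that embeds in the orientable surface of genus $g$.

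**Output:** $\displaystyle Z_{f\mid =_3}(G)=\sum_{\sigma:E\to D}\ \prod_{u\in U}f(\sigma|_{E(u)})\prod_{v\in V}(=_3)(\sigma|_{E(v)})$.

For $|D|=2$ they proved a dichotomy on general graphs. They also found a new planar tractable family with mixed signs, containing $[1,0,-1,2]$, whose algorithm needs a global counting argument in addition to FKT. Cai and Fan [2] then classified the planar Boolean case, and Liu [14] treated complex weights on general graphs. Zhou [21] has now proved a decidable dichotomy for all complex-valued Holant problems on every finite domain. It covers bipartite problems by doubling the domain.

What remains is the topological part of the classification. The FKT algorithm works on every fixed surface [9], so the natural goal is to list, for all domains, the problems that become tractable there. We show that this cannot be done, already in the format above.

- For every $g\ge1$ and every $\varphi\in\#\mathrm P$, there is an $f$ with $\mathrm{Holant}_g(f\mid{=_3})\equiv_T\varphi$ (Theorem 6.1). If FP ≠ #P, some of these problems are neither in FP nor #P-hard.
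- From a Turing machine $M$ one can compute an $f$ that is #P-hard on general graphs. Its planar problem is #P-hard if $M$ halts, and identically zero otherwise (Theorem 6.2).

Both statements also hold for graph homomorphisms with a symmetric integer matrix on 3-regular graphs (Corollary 6.3). The second also holds for sets of symmetric signatures on one fixed domain (Theorem 4.4). By contrast, planar graph homomorphisms with nonnegative weights have an explicit dichotomy [13].

The closest earlier work is due to Whistler [20], who proved that planar tractability is undecidable on small domains. His tensors are asymmetric and have unbounded arity. The cyclic order of their edges spells words in a group, and the construction yields no problem of intermediate complexity. We use his idea of attaching a hard problem to a structure whose existence is undecidable. His way of building that structure is not available here, because the value of a network of symmetric signatures does not depend on its embedding.

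Instead we make Euler's formula almost tight. This kind of count is familiar from the study of planar covers [11] and from [5]. On a fixed surface it forces two permutations of the vertices to commute at all but a few points. We then run enough copies of a computation that one copy avoids those points. The encoding of computations by Wang tiles is standard [10], and counting periodic tilings was related to #P by Jeandel and Vanier [12].

Our domains are large and we have not tried to minimize them. In genus zero we prove undecidability only. We do not settle whether a symmetric planar problem can have intermediate complexity.

## 2 Preliminaries

Graphs may have parallel edges. Reductions are polynomial-time Turing reductions. We define $Z_{f\mid h}(G)$ as above, with a symmetric function $h$ in place of $(=_3)$, and call $U$ and $V$ the left and right sides. We use four known facts.

- **(F1)** From a Turing machine $M$ one can compute a finite set $T$ of Wang tiles with colors in $\{0,1,2,\dots\}$ such that $M$ halts on the empty input if and only if $T$ has a *bordered rectangle*. This is a tiling of a rectangle in which color 0 occurs exactly on the boundary. We may assume that no tile has color 0 on both its north and south sides. This is the usual tableau construction [10].
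- **(F2)** Counting proper 3-colorings of planar graphs is #P-hard [19].
- **(F3)** The genus of a graph is the sum of the genera of its components [1].
- **(F4)** If FP ≠ #P, some function in #P is neither in FP nor #P-hard. This is Ladner's theorem [15], whose proof applies to #P.

Mixed signs allow us to replace the right-hand signature by equality.

**Lemma 2.1.** *Let $f:D^3\to\mathbb Z$ and $h:D^3\to\mathbb Z_{\ge0}$ be symmetric, with $h\neq0$. One can compute integer vectors $a_1,\dots,a_r$ with $\sum_i a_i^{\otimes3}=48h$, and a symmetric $f':[r]^3\to\mathbb Z$ with*
$$Z_{f'\mid =_3}(G)=48^{|V|}Z_{f\mid h}(G)\quad\text{for all }G.$$

*Proof.* The polarization identity states that
$$\sum_{\epsilon\in\{\pm1\}^3}\big(\epsilon_1\epsilon_2\epsilon_3(\epsilon_1u_1+\epsilon_2u_2+\epsilon_3u_3)\big)^{\otimes3}=8\sum_{\pi\in S_3}u_{\pi(1)}\otimes u_{\pi(2)}\otimes u_{\pi(3)}.$$
Apply it to the basis vectors indexed by each $(a,b,c)\in D^3$, repeated $h(a,b,c)$ times, and add. This gives the $a_i$. Put $f'(i,j,k)=\langle f,a_i\otimes a_j\otimes a_k\rangle$ and expand $48h$ at every right vertex. ∎

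A *type system* consists of a list of left types and a list of right types, each a multiset of three colors. An edge coloring of $G$ is *valid* if every vertex sees a type from the list for its side. If $f$ and $h$ are the indicator functions of the two lists, then $Z_{f\mid h}(G)$ counts valid colorings.

We often take paths that alternate between the sides and give each of their edges a *private* color, used for no other purpose. In a valid coloring, the edges with private colors then form disjoint copies of these paths.

### Frames

A *frame* is a nonempty finite graph, with all degrees 3 or 4, in which each vertex has a coordinate $z\in\mathbb Z_5^2$ and a sheet $\sigma\in\{0,1\}$. Its edges are of three kinds.

- A directed $E$-edge adds $e_1=(1,0)$ to the coordinate and keeps the sheet.
- A directed $N$-edge adds $e_2=(0,1)$ to the coordinate and keeps the sheet.
- A *rung* keeps the coordinate and changes the sheet.

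Each vertex has at most one incoming and one outgoing $E$-edge, the same for $N$-edges, and at most one rung. We write $Ev$ and $Nv$ for the out-neighbors of $v$, when they exist.

Given an embedding of a frame, which need not be cellular, a *quadrangle* is a face that is a disc bounded by a 4-cycle. A vertex is *good* if all its faces are quadrangles, and *bad* otherwise.

**Lemma 2.2.** *Let a frame with $d_3$ vertices of degree 3 be embedded in the orientable surface of genus $g$.*

*(a) We have $d_3+8g-8\ge0$, and at most $5(d_3+8g-8)$ vertices are bad.*

*(b) If $v$ is good and $Ev$ and $Nv$ exist, then $NEv$ and $ENv$ exist and are equal.*

*(c) Let $v$ be good. Let $w$ lie on a face at $v$, in the same sheet, with $z(w)-z(v)\in\{0,\pm e_1,\pm e_2\}$. Then $w$ is $v$ or the neighbor of $v$ in that direction.*

*Proof.* Consider a closed walk of length at most four that never immediately reverses an edge. Its steps sum to zero in $\mathbb Z^2$, and it uses an even number of rungs. It has no two consecutive opposite steps and no two consecutive rungs. Hence it has length four and is one of the following:

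- a *square*, which alternates horizontal and vertical steps;
- a step, a rung, the opposite step, and a rung.

This proves (c). It also shows that no quadrangle passes straight through a vertex.

Let $|F|$ be the total length of the boundary walks of a face $F$, so that $|F|\ge4$. Euler's formula gives
$$\sum_F\big(|F|-4\chi(F)\big)=8g-8+\sum_v(4-\deg v)=d_3+8g-8.$$
A quadrangle contributes zero. Every other face is a disc with $|F|\ge5$ or has $\chi(F)\le0$, so it satisfies $|F|\le5(|F|-4\chi(F))$. This proves (a).

For (b), we claim that the edges to $Ev$ and $Nv$ are consecutive around $v$. This is clear in degree 3. In degree 4, one of these two edges has an opposite edge at $v$. An opposite pair cannot be consecutive, so each of its members is consecutive to both remaining edges. This proves the claim. The quadrangle between the two edges is a square, and its fourth vertex is $NEv=ENv$. ∎

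## 3 Planar graphs with prescribed stars

Let $C$ be a set of colors. A *star* is a named finite multiset of ports $c^+$ and $c^-$ with $c\in C$. For a set $\mathcal S$ of stars, an *$\mathcal S$-graph* is a nonempty finite directed multigraph with colored edges and a star from $\mathcal S$ assigned to each vertex. The outgoing edges at the vertex must match the ports $c^+$ of its star, and the incoming edges must match the ports $c^-$. No order on the ports is prescribed.

**Proposition 3.1.** *There is a fixed finite set $C$ with the following property. From a Turing machine $M$ one can compute a finite set $\mathcal S$ of stars over $C$ such that an $\mathcal S$-graph always exists, and a planar one exists if and only if $M$ halts on the empty input.*

*Proof.* Take $T$ from (F1). For a tile $\tau$ with north, east, south and west colors $n,e,s,w$, put
$$\rho=([n=0],[s=0]),\qquad \kappa=([w=0],[e=0]),$$
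where brackets denote indicators. There is a star for each $(\tau,z,k,\sigma)\in T\times\mathbb Z_5^2\times\{1,\dots,20\}\times\{0,1\}$. It has the following *frame ports*.

| Port | Color | Omitted when |
|---|---|---|
| east, outgoing | $(E,\sigma,z,k,\rho,[e=0])$ | $e=0$ and $k=20$ |
| west, incoming | $(E,\sigma,z-e_1,k-[w=0],\rho,[w=0])$ | $w=0$ and $k=1$ |
| north, outgoing | $(N,\sigma,z,k,\kappa)$ | $n=0$ |
| south, incoming | $(N,\sigma,z-e_2,k,\kappa)$ | $s=0$ |

If any of these is omitted, the star has one rung port of color $(R,z)$, outgoing for $\sigma=0$ and incoming for $\sigma=1$.

The star also has *tally ports*, which record the tile colors in unary:

- $e$ outgoing ports of color $(E',\sigma,z)$ and $w$ incoming ports of color $(E',\sigma,z-e_1)$;
- $n$ outgoing ports of color $(N',\sigma,z)$ and $s$ incoming ports of color $(N',\sigma,z-e_2)$.

Finally, give the sixteen edges of $K_{4,4}$ new colors, orient them from one side to the other, and add its eight stars to $\mathcal S$. The set $C$ of colors does not depend on $M$, and $K_{4,4}$ is an $\mathcal S$-graph.

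**Suppose $M$ halts.** Place 20 copies of a bordered rectangle side by side, numbered by $k$, and let $z$ be the position modulo 5. Draw this array on the top of a box with $\sigma=0$, and on the bottom with $\sigma=1$. Join corresponding boundary cells by rungs, and draw the tally edges parallel to the grid edges. The result is a planar $\mathcal S$-graph.

**Suppose a planar $\mathcal S$-graph exists.** The eight extra stars do not occur in it, since they would form a simple 4-regular bipartite component. The frame edges and rungs form a frame.

Choose a component $K$ of this frame and a face $F_0$ of $K$ that contains as many other components as possible. Then $F_0$ contains all of them. Indeed, a component in another face of $K$ would have a face containing both $K$ and everything in $F_0$. We apply Lemma 2.2 to $K$, and also declare the vertices on $F_0$ bad.

The vertices of degree 3 are those with two omitted ports. They are of four kinds: southwest, southeast, northwest and northeast. The $E$-edges preserve $\rho$, so maximal $E$-paths pair the southwest vertices with the southeast ones, and the northwest vertices with the northeast ones. The $N$-edges preserve $k$ and $\kappa$, so maximal $N$-paths pair the southwest vertices with the northwest ones. If $K$ has $c$ southwest vertices, then $d_3=4c$. Hence $c\ge2$, and the number of bad vertices is at most
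$$5(4c-8)+4<20c.$$

Call a vertex an *origin* if its tile has $w=s=0$. The $E$-path from a southwest vertex passes through an origin for each value of $k$. So $K$ has at least $20c$ origins.

From an origin $v_{0,0}$, follow $N$-edges through $v_{0,1},v_{0,2},\dots$ until the north color is 0. From each $v_{0,j}$, follow $E$-edges through $v_{1,j},v_{2,j},\dots$ until the east color is 0. Each of these walks ends, because its steps are injective and it cannot return to its start. Call the set of vertices reached the *region* of the origin. The route from a vertex back to its origin is unique, so different origins have disjoint regions. Therefore some region contains no bad vertex.

In this region we have $Nv_{i,j}=v_{i,j+1}$ in every row but the last, by induction on $i$. Indeed, these two vertices have the same $\kappa$, so one ends its row exactly when the other does. If neither does, Lemma 2.2(b) gives the next step. The region is thus a rectangular array, and the preservation of $\rho$ and $\kappa$ shows that color 0 occurs exactly on its boundary.

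A tally edge at a good vertex $v$ lies in a quadrangle at $v$, and this quadrangle contains no other component. By Lemma 2.2(c), the edge goes to the frame neighbor in the direction named by its color. So adjacent tiles in the region have equal numbers of tally ports on their common side, which means that their colors agree. We have found a bordered rectangle, and $M$ halts. ∎

## 4 Undecidability when $g=0$

Fix $M$ and the set $\mathcal S$ of Proposition 3.1. We first pass to 3-regular bipartite graphs.

Let $Y$ be a connected graph with at least one edge and a cyclic order at each vertex. Its *expansion* $\widehat Y$ replaces a vertex of degree $d$ by a cycle $x_1y_1\cdots x_dy_d$. An edge that is $i$-th at $u$ and $j$-th at $v$ becomes the two *band edges* $x_i(u)y_j(v)$ and $y_i(u)x_j(v)$. The $x$'s form the left side. The graph $\widehat Y$ is connected, 3-regular and bipartite. It is planar if the cyclic orders come from a plane embedding.

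Define a type system as follows. For each star and each ordering of its $d$ ports, take a path $x_1y_1\cdots x_dy_d$ with private colors. If the $i$-th port is $c^+$, give $x_i$ an additional port of color $c$. If it is $c^-$, give that port to $y_i$.

Bring all degrees up to three with *slack* ports. A slack port may have color $\delta$ or $\beta$ at a left vertex, and $\delta$ or $\alpha$ at a right vertex. Add the left type $\{\alpha,\alpha,\alpha\}$ and the right type $\{\beta,\beta,\beta\}$, called *skeleton types*.

Let $f_T$ and $h_T$ be the indicator functions, $C'$ their domain, and $Z_T=Z_{f_T\mid h_T}$.

**Lemma 4.1.** *If $M$ does not halt, then $Z_T(G)=0$ for every planar $G$.*

*Proof.* In a valid coloring, each neighbor of a skeleton vertex belongs to a private path. So at least one such path occurs. Delete the skeleton vertices and the slack edges, and contract the private paths. The result is a planar $\mathcal S$-graph. ∎

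Let $Y_0$ be a connected $\mathcal S$-graph, embedded in the plane if $M$ halts, and put $H=\widehat{Y_0}$. Then $H$ has a valid coloring in which all slack edges have color $\delta$. Delete one of the edges $y_dx_1$ that close a cycle. This leaves a connected graph $H'$ with a left terminal $\ell$ and a right terminal $r$.

A *$k$-chain* from a left vertex $x$ to a right vertex $y$ consists of $k\ge1$ copies of $H'$ and the edges
$$xr_1,\quad \ell_1r_2,\quad\dots,\quad \ell_{k-1}r_k,\quad \ell_ky.$$
For a connected plane graph $Y$, let $G(Y,k_1,k_2)$ be $\widehat Y$ with each cycle edge replaced by a $k_1$-chain and each band edge by a $k_2$-chain. This graph is planar if $H$ is. It has a valid coloring: use $\alpha$ on the first edge of each chain, $\beta$ on the last, and $\delta$ on the connecting edges between.

Let $I$ and $J$ be the $3\times3$ identity and all-ones matrices, and put $A=J+I$. Define the Potts partition function
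$$Z_P(G)=\sum_{s:U\cup V\to[3]}\ \prod_{uv\in E}A(s_u,s_v).$$

**Lemma 4.2.** *Computing $Z_P$ on the graphs $G(Y,k_1,k_2)$ is #P-hard.*

*Proof.* Expand each edge of $H'$ as $J+I$. Its matrix between the two terminals is then $B=b_0J+b_1I$, where $b_0,b_1>0$ because $H'$ is connected. With $\Pi=J/3$, the matrix of a $k$-chain is
$$A(BA)^k=c_k\big(\Pi+\theta_k(I-\Pi)\big),\qquad \theta_k=\frac14\left(\frac{b_1}{4(3b_0+b_1)}\right)^k,$$
for a known $c_k>0$. The numbers $\theta_k$ are distinct.

After dividing by the factors $c_k$, the value $Z_P(G(Y,k_1,k_2))$ is a polynomial in $(\theta_{k_1},\theta_{k_2})$. Its degree in each variable is at most $|E(\widehat Y)|$. Recover it by interpolation and evaluate it at $(1,-\tfrac12)$. Cycle edges then carry $I$, and band edges carry $(J-I)/2$. The value is $4^{-|E(Y)|}$ times the number of proper 3-colorings of $Y$. Apply (F2). ∎

The input graph carries no labels, so it may have valid colorings other than the intended one. We make the oracle report their number.

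**Proposition 4.3.** *From $M$ one can compute nonnegative integer-valued symmetric ternary functions $f,h$ such that $Z_{f\mid h}$ is #P-hard on 3-regular bipartite graphs. On planar graphs it is #P-hard if $M$ halts, and identically zero otherwise.*

*Proof.* Put $W=144|C'|^3+1$. On the domain $\{0,1,2,3\}$, define
$$f_P(0,0,0)=W,\qquad f_P(a,b,c)=\sum_{s=1}^3A(s,a)A(s,b)A(s,c)\quad(a,b,c\in[3]),$$
and let $f_P$ be zero elsewhere. On the product domain put $f=f_T\otimes f_P$ and $h=h_T\otimes(=_3)$. For connected $G$ with $n$ left vertices,
$$Z_{f\mid h}(G)=Z_T(G)\,\big(W^n+Z_P(G)\big).\tag{4.1}$$
Lemma 4.1 gives the vanishing statement.

We have $Z_T(G)\le|C'|^{3n}$ and $Z_P(G)\le3^{2n}2^{3n}$, so $2Z_T(G)Z_P(G)<W^n$. Dividing (4.1) by $W^n$ therefore gives quotient $Z_T(G)$ and remainder $Z_T(G)Z_P(G)$. On the graphs of Lemma 4.2 the quotient is positive, so we recover $Z_P(G)$. Those graphs are planar when $M$ halts. ∎

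The set $C$ in Proposition 3.1 is fixed, so we can also bound the domain instead of the arity. For a set $\mathcal F$ of signatures, $\mathrm{Holant}(\mathcal F)$ is the usual problem on graphs whose vertices are labeled by members of $\mathcal F$.

**Theorem 4.4.** *There is a fixed finite domain on which one can compute, from $M$, a finite set $\mathcal F$ of symmetric $\mathbb Q(i)$-valued signatures such that $\mathrm{Holant}(\mathcal F)$ is #P-hard. On nonempty planar graphs it is #P-hard if $M$ halts, and identically zero otherwise.*

*Proof.* Add a color $a$ to $C$. The domain consists of all symbols $c^+,c^-$ and the values $1,2,3$. For now, let an edge pair $c^+$ with $c^-$, and each value $j\in[3]$ with itself. Take the following symmetric 0/1 signatures:

- the indicator of each star, and the indicator of that star with one extra port $a^-$;
- three *coloring signatures*, supported respectively on the multisets $\{j,a^+\}$, $\{j,j,j,a^+\}$ and $\{j,j',a^+\}$, for $j\ne j'$ in $[3]$.

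In a nonzero term, every coloring vertex has a neighbor carrying a star. Deleting the coloring vertices leaves an $\mathcal S$-graph. This proves the vanishing statement.

For hardness, give one vertex of $Y_0$ the extra port $a^-$, and attach a copy of this graph by a single edge to each coloring vertex. Each copy forces that edge to have color $a$ and contributes the same positive constant. What remains are unary and ternary equality and binary disequality on three values. Planar networks of these count proper 3-colorings of planar graphs, so (F2) applies.

Finally, take an orthonormal basis consisting of vectors $u_c,u_c'$ and $u_1,u_2,u_3$. Apply the change of basis
$$c^+\mapsto u_c+iu_c',\qquad c^-\mapsto\tfrac12(u_c-iu_c'),\qquad j\mapsto u_j.$$
The standard bilinear form on these images is the pairing above. So the transformed signatures are symmetric and give the same values with ordinary edges. ∎

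## 5 Universality when $g\ge1$

Fix $g\ge1$ and $\varphi\in\#\mathrm P$, and put $m=40g$.

On the torus, Lemma 2.2 forces a 4-regular frame to be a perfect grid. In higher genus it allows a few defects, and a defective grid might compute something harder than $\varphi$. We will arrange that any grid that computes at all is accompanied by $g-1$ other nonplanar graphs. These use up the spare handles.

Choose a nondeterministic machine with $\varphi(x)$ accepting paths on input $x\in\{0,1\}^*$. Let it have a single one-way infinite tape with alphabet $\Sigma$ and blank $\sqcup$, start state $q_0$, and accepting state $q_{\rm acc}$. Simulate each step by a full sweep of a tape segment marked out in advance. We may then assume that all paths on $x$ halt after the same polynomially bounded number $t(x)\ge1$ of steps, and visit the same tape cells.

### Labeled grids

Every *label* has a layer in $\{1,\dots,g\}$ and a coordinate in $\mathbb Z_5^2$. A label in a layer $i\ge2$ has one more bit, saying whether it is *marked*. A label in layer 1 has:

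- a strip number $k\in\mathbb Z_m$;
- two bits, *initial* and *final*;
- either the wall symbol $\#$, or a clock mark in $\{-,\bullet,+\}$ together with a letter in $\{0,1,\sqcup\}$.

An initial wall with strip number 0 is *special*.

A *grid* is a finite set of labeled cells with two permutations $E$ and $N$ that obey the following rules. Its *rows* and *columns* are the cycles of $E$ and $N$.

- **(L1)** Both permutations preserve the layer. They add $e_1$ and $e_2$, respectively, to the coordinate.
- **(L2)** In layer 1, $E$ preserves the initial and final bits. The strip number increases by one on entering a wall and is otherwise preserved. A blank is never followed by the letter 0 or 1. Consecutive symbols form one of the pairs
$$(\#,-),\ (\#,\bullet),\ (-,-),\ (-,\bullet),\ (\bullet,+),\ (\bullet,\#),\ (+,+),\ (+,\#).$$
- **(L3)** In layer 1, $N$ preserves the strip number and the property of being a wall. The cell $Nv$ is initial exactly when $v$ is final. If $Nv$ is not initial and $v$ has mark $-$ or $\bullet$, then $Nv$ has mark $-$.

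A grid is a 4-regular frame with a single sheet. By (L2), there is exactly one mark $\bullet$ between consecutive walls of a row.

**Lemma 5.1.** *A grid of genus at most $g$ that contains a wall contains a special cell.*

*Proof.* A row containing a wall contains walls with all $m$ strip numbers. By Lemma 2.2(a), at most $40(g-1)<m$ cells are bad. Choose a strip number $k$ carried by no bad cell. Let $u$ be a wall with number $k$, and let $v=E^iu$ be the next cell with mark $\bullet$.

The columns through $u,Eu,\dots,v$ have number $k$, so all their cells are good. Lemma 2.2(b) gives $N^jv=E^iN^ju$ for all $j$.

Some $N^jv$ is initial. Otherwise (L3) would give mark $-$ to every later cell in the column of $v$, including $v$ itself. The row of $N^jv$ is therefore initial, and it contains the wall $N^ju$. Hence it also contains an initial wall with number 0. ∎

We now put tiles on a grid. A cell of layer 1 that is not a wall carries a tile from the following table. Here $a\in\Sigma$, $q'$ is a state, and there is one tile for each instruction of the machine.

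| Tile | South | North | West | East |
|---|---|---|---|---|
| passive, $s\in\{\mathsf l,\mathsf r\}$ | $a$ | $a$ | $s$ | $s$ |
| $(q,a)\mapsto(q',a',\text{right})$ | $(q,a)$ | $a'$ | $\mathsf l$ | $\overrightarrow{q'}$ |
| arrival from the left | $a$ | $(q',a)$ | $\overrightarrow{q'}$ | $\mathsf r$ |
| $(q,a)\mapsto(q',a',\text{left})$ | $(q,a)$ | $a'$ | $\overleftarrow{q'}$ | $\mathsf r$ |
| arrival from the right | $a$ | $(q',a)$ | $\mathsf l$ | $\overleftarrow{q'}$ |
| idle | $(q_{\rm acc},a)$ | $(q_{\rm acc},a)$ | $\mathsf l$ | $\mathsf r$ |

At an initial cell, the south color must be the letter of the cell. At a final cell, the north color must be a tape symbol or a pair $(q_{\rm acc},a)$.

A wall has a single tile. Its west color is $\mathsf r$. Its east color is $\overrightarrow{q_0}$ if it is initial, and $\mathsf l$ otherwise. Its vertical colors are a dummy color. A cell in another layer has a single tile, with the dummy color on all sides.

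In a *tiling*, colors must agree across every edge except the $N$-edges that enter initial cells. Let $\mathrm{til}(\Gamma)$ be the number of tilings of a grid $\Gamma$. Call $\Gamma$ *admissible* if it has genus at most $g$ and, whenever it has a special cell, all $g$ layers are nonempty.

**Lemma 5.2.** *For admissible $\Gamma$, the number $\mathrm{til}(\Gamma)$ is computable in polynomial time with an oracle for $\varphi$.*

*Proof.* Only layer 1 matters. Order the horizontal colors with $\mathsf l$ first, the arrows next, and $\mathsf r$ last. From west to east, a passive tile keeps its color, and every other tile in the table strictly increases it.

**Case 1: there is no wall.** Every row is a cycle, so all tiles are passive. Each row independently chooses $\mathsf l$ or $\mathsf r$. A column with an initial cell has its tape symbols determined, and any other column has $|\Sigma|$ choices. The count follows.

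**Case 2: there is a wall.** By Lemma 5.1 there is a special cell, so all layers are nonempty. Every component of a grid is nonplanar, by Lemma 2.2(a). By (F3), layer 1 is connected and has genus one. Embed it by itself in the torus. Lemma 2.2 shows that all its cells are good, so $E$ and $N$ commute. Thus layer 1 is $\mathbb Z^2/\Lambda$ for a lattice $\Lambda$.

In $\mathbb Z^2$, the walls are full columns and the initial cells form full rows, and both occur periodically. They divide the cells that are not walls into rectangular *blocks*, each running from an initial row up to the next final row. No nonzero translation fixes a block. Hence the blocks of the torus are true rectangles, and they are tiled independently.

Consider a block of width $w$ and height $b$. Its initial letters spell a word $x$ followed by blanks. The initial row has a unique tiling, which places the head in state $q_0$ on the first cell. Each later row performs one instruction, or idles after acceptance. The last configuration must be accepting. So the block has
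$$\begin{cases}\varphi(x)\text{ tilings}&\text{if }b>t(x)\text{ and the head stays in the first }w\text{ cells},\\ 0\text{ tilings}&\text{otherwise.}\end{cases}\tag{5.1}$$
We decide which case holds by following one computation path. The answer is the product over all blocks. ∎

### Encoding the labels in the graph

A single signature cannot read labels from its input, so we encode each label by the length of a path. Fix a large constant $L$ and distinct integers $j(\omega)$, one for each label $\omega$, with
$$L+2g<j(\omega)<2L.$$

For each label $\omega$, each tile allowed at $\omega$, and each choice of four neighboring labels allowed by (L1)–(L3), take a path
$$r_0,\ \ell_1,r_1,\ \dots,\ \ell_j,r_j,\ \ell_{j+1}\qquad(j=j(\omega))$$
with private colors. The $\ell$'s are left vertices and the $r$'s are right vertices.

The *end vertex* $\ell_{j+1}$ has ports for the outgoing $E$- and $N$-edges, and the end vertex $r_0$ has ports for the incoming ones. The color of such a *grid edge* records its direction, the labels of both cells, and the tile color that must agree across it, if there is one.

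Each *inner vertex* $\ell_i$ or $r_i$, for $1\le i\le j$, has one *side port*. Its color is $(\text{layer},\text{coordinate},i)$, with the following exceptions for $2\le i\le g$:

- in a special cell, $\ell_{2i}$ and $r_{2i}$ have side colors $a_i$ and $b_i$;
- in a marked cell of layer $i$, $r_2$ and $\ell_2$ have side colors $a_i$ and $b_i$.

We call edges with these exceptional colors *anchors*. Let $f$ and $h$ be the indicator functions of this type system.

**Lemma 5.3.** *On graphs of genus at most $g$, computing $Z_{f\mid h}$ reduces to $\varphi$.*

*Proof.* Take a valid coloring of $G$. Contract its private paths and delete its side edges. This gives a tiled grid $\Gamma$, embedded in the same surface as $G$. The anchors make $\Gamma$ admissible.

Call a side edge *stray* if it is not parallel to a path edge. A side edge at a good cell lies in a quadrangle at that cell. It cannot be an anchor, since a quadrangle lies in one layer. So it joins cells with the same coordinate, and by Lemma 2.2(c) it is a loop in $\Gamma$. Its color then shows that it joins $\ell_i$ to $r_i$ on one path, so it is not stray. At most $40g$ cells are bad, and each has fewer than $4L$ side ports. Hence at most $160gL$ edges are stray.

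The set $P$ of stray edges determines $\Gamma$, as follows.

1. The *digons* of $G$, meaning its pairs of parallel edges, are exactly the pairs formed by a side edge and a path edge.
2. The inner vertices are those that lie in a digon or on an edge of $P$.
3. After deleting $P$ and one edge of each digon, the path edges are the edges that meet an inner vertex.
4. The lengths of the paths give the labels. The coordinates then distinguish $E$-edges from $N$-edges.

Enumerate all sets $P$ of at most $160gL$ edges and attempt this reconstruction. Check that it gives a grid, that both ends of each side edge have the same prescribed color, and that the stray edges are exactly $P$. If a check fails, no valid coloring has stray set $P$.

Otherwise $\Gamma$ is admissible, since it is a minor of $G$ and the anchors are matched. The number of valid colorings with stray set $P$ is then $2^d\,\mathrm{til}(\Gamma)$, where $d$ is the number of digons. The factor $2^d$ chooses the path edge in each digon. Apply Lemma 5.2 and sum over $P$. ∎

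**Lemma 5.4.** *Given $x$, one can construct in polynomial time a connected graph $G_x$ of genus at most $g$ with*
$$Z_{f\mid h}(G_x)=2^d\varphi(x)^m,$$
*where $d$ is its number of digons. If its two sides are exchanged, its value is zero.*

*Proof.* Choose a multiple $w$ of 5, of polynomial size, with $w>|x|$ and $w>t(x)$. Layer 1 is the torus grid of width $m(w+1)$ and height $w$. It has $m$ equally spaced wall columns, numbered $0,\dots,m-1$. Its first row is initial and its last row is final. Between consecutive walls, every row spells $x$ followed by blanks, and the $j$-th row has its mark $\bullet$ in position $j$. Each other layer is a $5\times5$ torus with one marked cell.

This grid has exactly one special cell. By (5.1), it has $\varphi(x)^m$ tilings.

Replace each cell by its path, and put in all side edges other than anchors as digons. Join the anchors in the unique possible way. Call the result $G_x$. Each layer is toroidal, and each pair of anchors runs through one tube of a connected sum. So $G_x$ has genus at most $g$.

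It remains to show that every valid coloring has the intended paths. Each vertex of $G_x$ outside the digons has one edge to a digon, and that edge must be a path edge. Its other two edges go to vertices outside the digons. These vertices therefore induce disjoint cycles. There are $g-1$ *anchor cycles* of length four, and the remaining cycles consist of the intended grid edges.

Fix any valid coloring. If a vertex of one of these cycles is an end vertex, its two cycle edges are grid edges, so its neighbors on the cycle are end vertices too. Thus each cycle consists entirely of end vertices or entirely of inner vertices. In the first case it alternates forward $E$-steps and backward $N$-steps, so its length is a multiple of 10. In the second case it alternates path edges and side edges. In particular, the anchor cycles consist of inner vertices.

Every intended path finishes with a run of more than $L$ digons. Suppose an intended grid edge, from a cell $u$ to a cell $v$, were a path edge. In one direction its path would contain the final run of $u$. In the other direction it would enter $v$, pass through digons and anchor cycles, and reach a second final run. It would then contain more than $2L$ digons, which is impossible. So all intended end vertices are end vertices. Every cell that is neither special nor marked keeps its intended path and label.

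Suppose the two anchors for some layer $i$ were path edges. The path beginning at the marked cell of layer $i$ would then finish at the special cell or at the marked cell of a later layer. It would be joined by grid edges to cells of two different layers, contrary to (L1). So the paths are the intended ones, and the count is $2^d\varphi(x)^m$.

This argument does not depend on which side is the left side. With the sides exchanged we get the same paths and labels, but every grid edge subtracts $e_1$ or $e_2$ from the coordinate. This violates (L1), so there is no valid coloring. ∎

## 6 Main Theorems

The two proofs have the following structure.

```
                Euler's formula for frames (Lemma 2.2)
                  /                               \
               g = 0                             g ≥ 1
                 |                                 |
    one tiling avoids all defects       a wall forces a perfect torus
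         (Proposition 3.1)                 (Lemmas 5.1 and 5.2)
                 |                                 |
       attach a hard problem            encode labels by path lengths
         (Proposition 4.3)                 (Lemmas 5.3 and 5.4)
                  \                               /
                 pass to ternary equality (Lemma 2.1)
```

**Theorem 6.1.** *For every $g\ge1$ and every $\varphi\in\#\mathrm P$, there is an integer-valued symmetric ternary function $f$ on a finite domain such that*
$$\mathrm{Holant}_g(f\mid{=_3})\equiv_T\varphi.$$
*Consequently, for each $g\ge1$, all the problems $\mathrm{Holant}_g(f\mid{=_3})$ are in FP or #P-hard if and only if FP = #P.*

*Proof.* Apply Lemma 2.1 to the pair of signatures in Section 5. Lemma 5.3 gives one reduction. Lemma 5.4 gives the other, by taking an integer $m$-th root. If FP ≠ #P, take $\varphi$ from (F4). If FP = #P, all these problems are in FP, since each is a difference of two #P functions. ∎

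**Theorem 6.2.** *From a Turing machine $M$ one can compute an integer-valued symmetric ternary function $f$ on a finite domain with the following properties.*

1. *$\mathrm{Holant}(f\mid{=_3})$ is #P-hard on general 3-regular bipartite graphs.*
2. *If $M$ halts on the empty input, then $\mathrm{Holant}_0(f\mid{=_3})$ is #P-hard.*
3. *Otherwise $\mathrm{Holant}_0(f\mid{=_3})$ is identically zero.*

*Hence planar tractability is undecidable unless FP = #P. Unconditionally, it is undecidable whether $f$ has value zero on all planar instances.*

*Proof.* Apply Lemma 2.1 to Proposition 4.3. ∎

For a symmetric matrix $A$, let $Z_A(G)=\sum_{s}\prod_{uv\in E}A(s_u,s_v)$ be the graph homomorphism partition function.

**Corollary 6.3.** *Theorems 6.1 and 6.2 also hold for $Z_A$ on 3-regular multigraphs, with $A$ a symmetric integer matrix.*

*Proof.* The pairs $f,h$ constructed in Sections 4 and 5 are nonnegative. By Lemma 2.1, write $48f=\sum_jb_j^{\otimes3}$ and $48h=\sum_ia_i^{\otimes3}$. Put
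$$B_{ji}=\langle b_j,a_i\rangle,\qquad A=\begin{pmatrix}0&B\\B^{\mathsf T}&0\end{pmatrix}.$$
Then $Z_A$ is multiplicative over components and vanishes on nonbipartite graphs. For a connected bipartite $G$ with $2n$ vertices,
$$Z_A(G)=48^{2n}\big(Z_{f\mid h}(G)+Z_{f\mid h}(G^{\rm op})\big),$$
where $G^{\rm op}$ is $G$ with its sides exchanged.

For Theorem 6.1, the second term vanishes on $G_x$ by Lemma 5.4, so both reductions go through. For Theorem 6.2, the sum in parentheses equals $(Z_T(G)+Z_T(G^{\rm op}))(W^n+Z_P(G))$. Our choice of $W$ allows the same division as in Proposition 4.3. ∎

**Remark.** The vanishing in Theorem 6.2 requires mixed signs. Suppose $f\ge0$ and $f(c_0,c_1,c_2)>0$. The hexagonal prism has one right vertex at each position $i\in\mathbb Z_6$. Give that vertex the value $c_{i\bmod3}$. Every left vertex then sees all three values, so this planar instance has positive value.

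**Remark.** Theorem 6.2 fixes the arity and Theorem 4.4 fixes the domain. If the domain and the list of arities are both fixed, then vanishing on all planar instances is defined by finitely many polynomial equations, by Hilbert's basis theorem. So the undecidability of vanishing needs the format to grow. The smallest domain on which the planar classification of symmetric signatures becomes undecidable remains to be determined.
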